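\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The period-gap theorem without bubbling]
{The period-gap theorem for contact instantons:\\ a proof without bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{oh}, Oh proved an $\epsilon$-regularity theorem for the system
$$
\delbar^\pi w = 0, \quad d(w^*\lambda\circ j) = 0
$$
on a closed contact manifold: a solution on a disc with bounded $\lambda$-energy, whose
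$\pi$-energy stays below the least period of a closed Reeb orbit, obeys uniform interior
derivative bounds. His proof goes through bubbling and the asymptotic analysis of finite
energy planes.

In this article, we give a short direct proof. The main observation is that the
$\lambda$-energy alone bounds the integral of $|w^*\lambda|$ over each disc by a multiple
of the radius. A length-area argument then shows that a large derivative costs a fixed
amount of $\pi$-energy on each of many dyadic annuli. No sequence of maps, limiting plane
or asymptotic convergence theorem is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main result}
\label{sec:intro}

Let $Q$ be a closed manifold with a contact form $\lambda$. We write $\xi = \ker\lambda$
for the contact structure, $X_\lambda$ for the Reeb vector field, $\phi^t$ for its flow, and
$$
\Pi: TQ \to \xi, \quad \Pi Y = Y - \lambda(Y)X_\lambda
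$$
for the projection along $X_\lambda$. Let $J$ be an endomorphism of $TQ$ such that
$JX_\lambda = 0$, $J\xi = \xi$, $J^2 = -\Pi$, and
$$
g = d\lambda(\cdot,J\cdot) + \lambda\otimes\lambda
$$
is a Riemannian metric. The \emph{contact triad} $(Q,\lambda,J)$ is fixed throughout, and
every constant below may depend on it. Domains are subsets of $(\C,j)$ with the Euclidean
metric. For a map $w$ into $Q$ we put
$$
d^\pi w = \Pi\, dw, \quad \delbar^\pi w = \tfrac12\left(d^\pi w + J\, d^\pi w\circ j\right).
$$

\begin{defn}[\cite{oh-wang,oh}] A \emph{contact instanton} is a smooth map $w$ with
\begin{equation}\label{eq:instanton}
\delbar^\pi w = 0, \quad d(w^*\lambda\circ j) = 0.
\end{equation}
\end{defn}

\subsection{Energies and the $\epsilon$-regularity theorem}

On a disc or on $\C$, the second equation of \eqref{eq:instanton} provides a
\emph{potential}, that is, a function $f$ with $df = w^*\lambda\circ j$. It is unique up to
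an additive constant.

\begin{defn}[\cite{hofer,behwz,oh}] Let $\CC$ be the set of smooth compactly supported
functions $\varphi:\R\to[0,\infty)$ of integral $1$. The \emph{$\pi$-energy} and the
\emph{$\lambda$-energy} of $w$ are
$$
E^\pi(w) = \frac12\int |d^\pi w|^2, \quad
E^\lambda(w) = \sup_{\varphi\in\CC}\int \varphi(f)\, df\wedge w^*\lambda
= \sup_{\varphi\in\CC}\int \varphi(f)\,|df|^2 .
$$
\end{defn}

Both energies are conformally invariant and do not increase when the domain is restricted.
As $\CC$ is translation invariant, the choice of potential does not matter.

Let $T_\lambda$ be the infimum of the periods of closed Reeb orbits, with
$T_\lambda=\infty$ if there are none. We prove the $\epsilon$-regularity, or period-gap,
theorem of \cite{oh} in the following form.

\begin{thm}[Compare Theorems 1.6 and 7.4 of \cite{oh}]\label{thm:main}
For all $\epsilon, K_0>0$ there is a constant $K = K(\epsilon,K_0)$ with the following
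property. If $D\subset\C$ is a closed disc and $w:D\to Q$ is a contact instanton with
\begin{equation}\label{eq:hyp}
E^\lambda(w)\leq K_0, \quad E^\pi(w) < T_\lambda-\epsilon,
\end{equation}
then at every interior point $z$ of $D$
\begin{equation}\label{eq:C1}
|dw(z)| \leq \frac{K}{\dist(z,\del D)} .
\end{equation}
Moreover, for $1\leq p<\infty$ and any disc $D'$ with closure in the interior of $D$,
\begin{equation}\label{eq:W2p}
\|dw\|_{1,p;D'}\leq K_1,
\end{equation}
where $K_1$ depends only on $p$, $\epsilon$, $K_0$ and $D'\subset D$.
\end{thm}

Here $\|\cdot\|_{1,p;D'}$ is the $W^{1,p}(D')$-norm defined by any fixed connection on $Q$.
We do not assume that $\lambda$ is nondegenerate. The case $T_\lambda=\infty$ is included;
there the second condition in \eqref{eq:hyp} is void.

\subsection{Comparison with the bubbling-off analysis}

\subsubsection{Earlier proofs}

The pair $(w,f)$ is a pseudoholomorphic map into the symplectization of $Q$, and the proofs
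of Theorem \ref{thm:main} known to us follow the scheme of Hofer \cite{hofer}. A sequence of
counterexamples is rescaled until it converges to a nonconstant plane of finite energy. One
must then show that such a plane has $\pi$-energy at least $T_\lambda$. This takes three
further steps:
\begin{enumerate}
\item planes of finite energy and zero $\pi$-energy are shown to be constant;
\item a second bubbling argument bounds the gradient on the cylindrical end;
\item translates of the end are shown to subconverge to a cylinder over a closed Reeb orbit.
\end{enumerate}
See \cite[Lemma 28, Proposition 30, Theorem 31]{hofer} and \cite{behwz} for symplectizations,
and \cite[Section 2]{cant} for the analogous steps for Reeb chords. For contact instantons
see \cite[Sections 6--7]{oh} and \cite[Section 7]{oh-savelyev}, which also rely on the
$W^{k,2}$-estimates of \cite{oh-wang}.

\subsubsection{The present proof}

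We use neither the limiting plane nor any of (1)--(3). They are replaced by the inequality
\begin{equation}\label{eq:intro-key}
\int_{B_r}|w^*\lambda| \leq C\, E^\lambda(w)\, r,
\end{equation}
which holds on every disc $B_r$ of radius $r$ in the domain and takes a few lines to prove
(Section \ref{sec:offshell}). It implies that, on at least half of the circles in each dyadic
annulus, the Reeb component of $dw$ has bounded integral. The action of such a circle is the
$\pi$-energy that it encloses. If this action stays away from $0$ and from $T_\lambda$, the
Reeb flow cannot close the loop, so the loop has a definite length in the $\xi$-direction
(Section \ref{sec:loops}). Thus the annulus carries a definite amount of $\pi$-energy, and
counting annuli gives \eqref{eq:C1} (Section \ref{sec:gap}).

The only results quoted are three textbook facts: the Sobolev--Poincar\'e inequality, the
interior $L^p$-estimate for the Euclidean Laplacian, and Morrey's embedding. The energy gap
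for planes becomes a consequence of the theorem (Corollary \ref{cor:plane}). We do not discuss
the results of \cite{oh} on punctures and Fredholm theory.

\subsubsection{Origin of the ingredients}

The $\lambda$-energy and the identities \eqref{eq:e} below are due to Hofer \cite{hofer}.
The proof of \eqref{eq:intro-key} adapts a device of Boccardo and Gallou\"et \cite{bg} from
elliptic equations with measure data, in which a weighted bound on $|df|^2$ is combined with
the H\"older and Sobolev inequalities. The choice of circles is the Courant--Lebesgue
argument \cite{courant}, and the choice of base point is the trick of Heinz and Schoen
\cite{schoen}, \cite[Section 4.3]{ms}. Formula \eqref{eq:laplace} is the contact version of a
standard identity for pseudoholomorphic maps (see \cite[Section 2.1]{cant}). Lemma
\ref{lem:loop} is variation of constants, and Lemma \ref{lem:first} ends with a familiar step
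from mean value inequalities (see \cite[Appendix A.2]{swaminathan}). Our contribution is to
apply \eqref{eq:intro-key} to the $\lambda$-energy in place of the analysis of planes.

\section{The contact instanton equation in coordinates}
\label{sec:coordinates}

Write $z=x+iy$ and $\Delta=\del_x^2+\del_y^2$. The symbol $B_r$ denotes a closed disc of radius
$r$, centered at $0$ unless stated otherwise. The equation $df=w^*\lambda\circ j$ reads
\begin{equation}\label{eq:potential}
w^*\lambda = -f_y\,dx+f_x\,dy .
\end{equation}
In particular $|w^*\lambda|=|df|$ and $df\wedge w^*\lambda=|df|^2dx\wedge dy$.

Let $w$ be a contact instanton and put $e=\frac12|d^\pi w|^2$. The equation $\delbar^\pi w=0$
says that $\Pi w_y=J\,\Pi w_x$. Hence $\Pi w_x$ and $\Pi w_y$ are orthogonal and of equal length,
so $|d^\pi w(\nu)|^2=e$ for every unit vector $\nu$. Together with \eqref{eq:potential} this gives
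\begin{equation}\label{eq:e}
w^*d\lambda = e\,dx\wedge dy, \quad \Delta f=e, \quad |dw|^2=|df|^2+2e .
\end{equation}

Fix an embedding $Q\subset\R^n$. We regard $w$ and $X_\lambda$ as $\R^n$-valued, and $J$ as a
matrix-valued function on $Q$ that vanishes on the normal spaces.

\begin{lem}\label{lem:elliptic}
Let $U$ be a disc and $U'$ a disc with closure in the interior of $U$. Let $w:U\to Q$ be a
contact instanton with $|dw|\leq R$. Then, for $1<p<\infty$,
$$
\|w\|_{W^{2,p}(U';\R^n)}\leq C(p,U,U',R),
$$
and there is $H=H(U,U',R)>0$ such that $|e(z)-e(z')|\leq H|z-z'|^{1/2}$ on $U'$.
\end{lem}

\begin{proof}
Write $J$ and $X$ for $J\circ w$ and $X_\lambda\circ w$. By \eqref{eq:potential} and
$\delbar^\pi w=0$,
$$
w_x=-Jw_y-f_yX, \quad w_y=Jw_x+f_xX .
$$
Differentiate the first equation in $x$ and the second in $y$, and add. The terms containing
$w_{xy}$ and $f_{xy}$ cancel, leaving
\begin{equation}\label{eq:laplace}
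\Delta w=J_yw_x-J_xw_y+f_xX_y-f_yX_x .
\end{equation}
Since $Q$ is compact and $|df|\leq|dw|$, we get $|\Delta w|\leq C|dw|^2\leq CR^2$. The first
claim now follows from the interior estimate \cite[Theorem 9.11]{gt}
$$
\|w\|_{W^{2,p}(U')}\leq C(p,U,U')\left(\|w\|_{L^p(U)}+\|\Delta w\|_{L^p(U)}\right).
$$
Morrey's embedding $W^{2,4}(U')\subset C^{1,1/2}(\overline{U'})$ \cite[Theorem 7.26]{gt} then
bounds $w$ in $C^{1,1/2}$. This proves the second claim, because $e=|\Pi w_x|^2$ is a quadratic
form in $w_x$ whose coefficients are smooth functions of $w$.
\end{proof}

\section{An off-shell estimate by the $\lambda$-energy}
\label{sec:offshell}

The estimate of this section does not use the equation $\delbar^\pi w=0$. Recall the
Sobolev--Poincar\'e inequality \cite[Section 4.5.2]{eg}: there is a constant $S$ such that
\begin{equation}\label{eq:SP}
\|u\|_{L^2(B)}\leq S\,\|du\|_{L^1(B)}
\end{equation}
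for every closed disc $B\subset\C$ and every smooth function $u$ of mean zero on $B$. The
constant is independent of the radius, since both sides scale in the same way. For $K_0>0$ we set
$$
A=2\pi^{3/2}SK_0 .
$$

\begin{prop}\label{prop:key}
Let $w:B_r\to Q$ be a smooth map with $d(w^*\lambda\circ j)=0$ and $E^\lambda(w)\leq K_0$. Then
$$
\int_{B_r}|w^*\lambda|\leq A\,r .
$$
\end{prop}

\begin{proof}
Choose the potential $f$ with mean zero, and let $I=\int_{B_r}|df|=\int_{B_r}|w^*\lambda|$.
For $t>0$ the function $s\mapsto(s^2+t^2)^{-1}$ has integral $\pi/t$. Cutting it off outside
the compact set $f(B_r)$ and normalizing gives an element of $\CC$. Therefore
$$
\int_{B_r}\frac{|df|^2}{f^2+t^2}\leq\frac{\pi K_0}{t}.
$$
By the Cauchy--Schwarz inequality and \eqref{eq:SP},
$$
I^2\leq\int_{B_r}\frac{|df|^2}{f^2+t^2}\cdot\int_{B_r}(f^2+t^2)
\leq\frac{\pi K_0}{t}\left(S^2I^2+\pi r^2t^2\right).
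$$
For $t=2\pi S^2K_0$ the right-hand side equals $\frac12I^2+\frac12A^2r^2$. Hence $I\leq Ar$.
\end{proof}

\section{Loops with action in the period gap}
\label{sec:loops}

The definition of $T_\lambda$ enters only through the next lemma.

\begin{lem}\label{lem:loop}
Let $0<a\leq b<T_\lambda$ and $\ell>0$. There is $\kappa=\kappa(a,b,\ell)>0$ such that every
smooth loop $\gamma:[0,2\pi]\to Q$ with
$$
a\leq\int\gamma^*\lambda\leq b, \quad \int_0^{2\pi}|\lambda(\dot\gamma)|\,d\theta\leq\ell
$$
satisfies $\int_0^{2\pi}|\Pi\dot\gamma|\,d\theta\geq\kappa$.
\end{lem}

\begin{proof}
For $t\in[a,b]$ the map $\phi^{-t}$ has no fixed point. By compactness,
$$
d_0=\min_{q\in Q,\ a\leq t\leq b}\dist(q,\phi^{-t}(q))>0, \quad
\Lambda=\max_{|t|\leq\ell}\|d\phi^t\|_{C^0}<\infty .
$$
We undo the Reeb motion of $\gamma$ by setting
$$
\sigma(\theta)=\int_0^\theta\lambda(\dot\gamma), \quad
c(\theta)=\phi^{-\sigma(\theta)}(\gamma(\theta)).
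$$
The flow preserves $X_\lambda$, so
$$
\dot c=d\phi^{-\sigma}\left(\dot\gamma-\lambda(\dot\gamma)X_\lambda\right)
=d\phi^{-\sigma}(\Pi\dot\gamma).
$$
As $|\sigma|\leq\ell$, we have $|\dot c|\leq\Lambda|\Pi\dot\gamma|$. The path $c$ joins
$q=\gamma(0)$ to $\phi^{-\sigma(2\pi)}(q)$, and $\sigma(2\pi)\in[a,b]$, so its length is at
least $d_0$. Take $\kappa=d_0/\Lambda$.
\end{proof}

\section{Proof of the period-gap theorem}
\label{sec:gap}

Fix $\epsilon$ and $K_0$, and put $M=A+6$. For a contact instanton $w$ defined on $B_r$, let
$$
m(r)=\int_{B_r}e=\int_{\del B_r}w^*\lambda .
$$
The two integrals agree by \eqref{eq:e} and Stokes' formula. The function $m$ is nondecreasing
and is bounded by $E^\pi(w)$.

\subsection{Lower bounds for the $\pi$-energy}

We first show that a derivative of size $M$ cannot come from the Reeb component alone.

\begin{lem}\label{lem:first}
There is $\delta=\delta(K_0)>0$ such that $m(2)\geq\delta$ for every contact instanton
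$w:B_2\to Q$ with
$$
E^\lambda(w)\leq K_0, \quad |dw|\leq2M, \quad |dw(0)|=M .
$$
\end{lem}

\begin{proof}
Suppose that $e\leq1$ on $B_1$, and let
$$
u(z)=\frac1{2\pi}\int_{\zeta\in B_1}\log|z-\zeta|\;e(\zeta).
$$
On $B_1$ we have $|du|\leq\frac1{2\pi}\int_{B_2}|\zeta|^{-1}=2$. Since $\Delta f=e$, the function
$f-u$ is harmonic inside $B_1$. The mean value property of its gradient and Proposition
\ref{prop:key} give
$$
|df(0)|\leq|du(0)|+\frac1\pi\int_{B_1}\left(|df|+|du|\right)\leq\frac A\pi+4 .
$$
By \eqref{eq:e}, $|dw(0)|\leq A/\pi+4+\sqrt2<M$, a contradiction.

So $e(z_1)>1$ for some $z_1\in B_1$. Let $H$ be given by Lemma \ref{lem:elliptic} for $U=B_2$,
$U'=B_{3/2}$ and $R=2M$. Then $e\geq\frac12$ on the disc of radius
$r_0=\min\{\frac12,(2H)^{-2}\}$ about $z_1$. Take $\delta=\pi r_0^2/2$.
\end{proof}

Once the energy $\delta$ is enclosed, each further dyadic annulus adds a fixed amount.

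\begin{lem}\label{lem:annulus}
There is $\eta=\eta(\epsilon,K_0)>0$ such that, for every $r>0$ and every contact instanton
$w:B_{2r}\to Q$ satisfying \eqref{eq:hyp} and $m(r)\geq\delta$,
$$
m(r)\leq4A, \quad m(2r)-m(r)\geq\eta .
$$
\end{lem}

\begin{proof}
Let $\gamma_s(\theta)=w(s\exp(i\theta))$. By Proposition \ref{prop:key},
$$
\int_r^{2r}\!\int_0^{2\pi}|\lambda(\dot\gamma_s)|\,d\theta\,ds
\leq\int_{B_{2r}}|w^*\lambda|\leq2Ar .
$$
Hence the set $G$ of those $s\in[r,2r]$ for which
$\int_0^{2\pi}|\lambda(\dot\gamma_s)|\,d\theta\leq4A$ has measure at least $r/2$. For $s\in G$,
$$
\delta\leq m(r)\leq m(s)=\int\gamma_s^*\lambda\leq b, \quad
\text{where } b=\min\{4A,\,T_\lambda-\epsilon\}<T_\lambda .
$$
This proves the first inequality. It also allows us to apply Lemma \ref{lem:loop} to $\gamma_s$,
with $\kappa=\kappa(\delta,b,4A)$. Since $|\Pi\dot\gamma_s|^2=s^2e$, the Cauchy--Schwarz
inequality yields
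$$
\kappa^2\leq2\pi\int_0^{2\pi}|\Pi\dot\gamma_s|^2\,d\theta=2\pi s\,m'(s)\leq4\pi r\,m'(s)
\quad\text{for } s\in G .
$$
Integrating over $G$ gives the second inequality with $\eta=\kappa^2/(8\pi)$.
\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both \eqref{eq:hyp} and \eqref{eq:C1} are invariant under translations and dilations of the
domain. To prove \eqref{eq:C1} we may therefore take $D=B_1$. Define $L\geq 0$ and $z_0\in B_1$ by
$$
2ML=\max_{z\in B_1}\,(1-|z|)\,|dw(z)|=(1-|z_0|)\,|dw(z_0)| .
$$
We claim that $L<2^{3+4A/\eta}$. This is clear if $L<4$. Otherwise let $N\geq1$ be the integer
with $2^{N+1}\leq L<2^{N+2}$, and consider
$$
v:B_L\to Q, \quad v(z)=w\left(z_0+\frac{1-|z_0|}{2L}\,z\right).
$$
This is a contact instanton satisfying \eqref{eq:hyp}, and $|dv(0)|=M$. On the disc of radius
$(1-|z_0|)/2$ about $z_0$ the weight $1-|z|$ is at least $(1-|z_0|)/2$. So $|dw|\leq2|dw(z_0)|$
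there, which means that $|dv|\leq2M$.

Let $m$ now refer to $v$. Lemma \ref{lem:first} gives $m(2)\geq\delta$. Hence Lemma
\ref{lem:annulus} applies for $r=2,4,\ldots,2^N$, and
$$
(N-1)\,\eta\leq m(2^N)-m(2)\leq4A .
$$
Thus $L<2^{N+2}\leq2^{3+4A/\eta}$, as claimed. This proves \eqref{eq:C1} with
$$
K=2^{4+4A/\eta}\,M .
$$

For \eqref{eq:W2p}, choose a closed disc $U$ in the interior of $D$ whose interior contains
$\overline{D'}$. By \eqref{eq:C1}, $|dw|\leq K/\dist(U,\del D)$ on $U$. Lemma \ref{lem:elliptic}
then bounds $w$ in $W^{2,p}(D';\R^n)$ for $1<p<\infty$, and hence also for $p=1$. The covariant
derivative $\nabla dw$ differs from the Euclidean Hessian of $w$ by a term bounded by $C|dw|^2$,
so \eqref{eq:W2p} follows.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The right-hand side of \eqref{eq:laplace} is quadratic in $dw$, with coefficients smooth
in $w$. Starting from the $C^{1,1/2}$-bound, the Schauder estimates therefore bound all
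derivatives of $w$ on $D'$. In particular \eqref{eq:W2p} also holds for $p=\infty$.
\item The dependence on $K_0$ cannot be removed. For $q\in Q$ and $k>0$, the contact instanton
$w(x+iy)=\phi^{ky}(q)$ has $E^\pi(w)=0$ and $|dw|=k$.
\end{enumerate}
\end{rem}

\subsection{Contact instantons on the plane}

We end by recovering the energy gap for planes (\cite[Theorem 31]{hofer},
\cite[Corollary 6.4]{oh}), from which the earlier proofs deduce Theorem \ref{thm:main}.

\begin{cor}\label{cor:plane}
If $w:\C\to Q$ is a nonconstant contact instanton with $E^\lambda(w)<\infty$, then
$T_\lambda\leq E^\pi(w)<\infty$. In particular, $\lambda$ has a closed Reeb orbit.
\end{cor}

\begin{proof}
Choose $K_0>E^\lambda(w)$. By Proposition \ref{prop:key},
$$
r\,m(r)\leq\int_r^{2r}m(s)\,ds\leq\int_{B_{2r}}|w^*\lambda|\leq2Ar
$$
for all $r>0$, so $E^\pi(w)\leq2A$. If $E^\pi(w)<T_\lambda$, then \eqref{eq:hyp} holds for some
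$\epsilon>0$. Applying \eqref{eq:C1} on $B_R$ and letting $R\to\infty$ gives $dw\equiv0$, a
contradiction.
\end{proof}

\end{document}
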